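\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\title[Local limit theorems for weight enumerators]{Local limit theorems for refined weight enumerators of linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the individual coefficients of the weight enumerator of any linear code with large dual distance follow the law of a random code, apart from congruences modulo a power of the characteristic. For every binary linear code of length $n$ and dual distance at least $n^{1/2+\eps}$, the weight distribution is close in total variation to the binomial distribution times a periodic function whose period is a power of $2$ much smaller than $\sqrt n$. We prove such a theorem for Hamming, quadratic residue and complete weight enumerators over every finite field. For Reed-Solomon codes over $\F_q$ with $q$ odd, the same method shows that once $g$ exceeds a constant times $\sqrt{q/\log q}$, every integer in $[0,2q+2]$ within $cg\log q$ of $q+1$ is the number of points of a hyperelliptic curve of genus $g$. The main tool is the Gowers norm of a truncated exponential of the weight.
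\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to describe the individual coefficients of refined weight enumerators when no exact formula for them is available. Kaplan and Petrow \cite{KP} computed the quadratic residue weight enumerator of the $5$-dimensional projective Reed-Solomon code, a case of Research Problem 11.2 of \cite{MS}. Its coefficients are expressed by class numbers because the curves attached to the codewords have genus one. For codes of large dimension there is no such description, and it is hard even to decide which coefficients are non-zero.

One expects the coefficients to resemble those of a random code. They need not do so exactly, since all of the weights may be divisible by a power of the characteristic. Our main theorem says that congruences of this kind are the only obstruction, for \emph{every} linear code whose dual distance exceeds a certain power of the length. We assume nothing about the construction of the code, and its rate may tend to zero.

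The best known general result in this direction is Sidel'nikov's theorem \cite[Ch.~9, \S10]{MS}: the cumulative weight distribution of a binary linear code with dual distance $d^\perp$ is within $O(1/\sqrt{d^\perp})$ of a normal law. This does not even show that a third of the weights are divisible by $3$. No argument based only on the dual distance can show that, because Boppana, H{\aa}stad, Lee and Viola \cite{BHLV} constructed distributions on $\F_2^n$ which are $cn$-wise independent and supported on weights divisible by $3$. Binomial approximations to single coefficients have been derived from the MacWilliams theorem when the dual weights are all close to $n/2$, as for BCH codes of small designed distance \cite{KFL}. Linear programming gives upper bounds in greater generality \cite{KL}, and Bazzi \cite{Bazzi} treats almost all cosets of a code. On the algebraic side, Ward \cite{Ward} proved that if all weights of a linear code are divisible by an integer $m$ prime to the characteristic, then the code is essentially an $m$-fold replication. We know of no earlier local limit theorem for arbitrary linear codes of large dual distance.

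\subsection{Refined weight enumerators and Reed-Solomon codes}

Let $q=p^v$, and fix a partition $\F_q=\Omega_0\sqcup\Omega_1\sqcup\dots\sqcup\Omega_r$ into non-empty sets, with $r\ge1$. The \emph{refined weight} of $u\in\F_q^n$ is the vector $w(u)\in\Z^r$ whose $k$th entry is the number of coordinates of $u$ lying in $\Omega_k$. For a linear code $C\subseteq\F_q^n$ the coefficients of the \emph{refined weight enumerator} are
\[
A_w=\#\{u\in C: w(u)=w\}.
\]
The partition into $\{0\}$ and $\F_q^*$ gives the Hamming weight enumerator. The partition into $\{0\}$, the non-zero squares and the non-squares gives the quadratic residue weight enumerator, and the partition into points gives the complete weight enumerator. The refined weight of a uniformly random vector has the multinomial distribution
\[
B_n(w)=n!\prod_{k=0}^r\frac{(|\Omega_k|/q)^{w_k}}{w_k!},\qquad w_0=n-w_1-\dots-w_r.
\]

The \emph{dual distance} $d^\perp$ of $C$ is the minimal distance of $C^\perp$, with $d^\perp=n+1$ if $C=\F_q^n$. Any $d^\perp-1$ coordinates of a random codeword are independent and uniformly distributed \cite[Ch.~5]{MS}.

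The \emph{projective Reed-Solomon code} $C_{1,h}$ consists of the vectors of values of binary forms of degree $h$ at the $q+1$ points $(1,a)$, $a\in\F_q$, and $(0,1)$. Suppose that $q$ is odd and $h=2g+2$. As in \cite{KP}, let $A_{i,j,k}$ be the number of codewords with $i$ zeros, $j$ non-zero squares and $k$ non-squares. Let $\chi$ be the quadratic character of $\F_q$, and for a form $f$ of even degree put
\[
S(f)=\sum_{x\in\Proj^1(\F_q)}\chi(f(x)).
\]
If $f$ is squarefree of degree $2g+2$, then $y^2=f$ is a hyperelliptic curve of genus $g$ with $q+1+S(f)$ rational points.

\subsection{Main results}

Let $\Lambda_2=\Lambda_3=4$ and $\Lambda_p=8$ for $p\ge5$, and define
\[
\gamma_p=1-\frac{\log (p/(p-1))}{\log\Lambda_p}.
\]
Thus $\gamma_2=1/2$, $\gamma_3=0.707\ldots$, and $1/2\le\gamma_p<1$ for all $p$.

\begin{thm}\label{main}
Fix $q=p^v$, a partition of $\F_q$, and $\eps>0$. Let $C\subseteq\F_q^n$ be a linear code with $d^\perp\ge n^{\gamma_p+\eps}$. There is a power $Q\ll n^{1/2-\eps}$ of $p$, depending only on $q$, $n$ and $d^\perp$, such that
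\[
\sum_{w}\left|\frac{A_w}{|C|}-\kappa(w)B_n(w)\right|\ll n^{-\eps/4},
\]
where $\kappa$ is the $Q$-periodic function
\[
\kappa(w)=\frac{Q^r}{|C|}\,\#\{u\in C: w(u)\equiv w \bmod Q\}.
\]
The implied constants depend only on $q$ and $\eps$. If $d^\perp\ge\lambda n$ for a fixed $\lambda>0$, then $Q$ is bounded, and for every $w$ we have
\[
\frac{A_w}{|C|}=\kappa(w)B_n(w)+O_{q,\lambda}\big(n^{-r/2-1/7}\big).
\]
\end{thm}

\begin{example}
Let $C$ be a binary linear code with $d^\perp\ge n^{1/2+\eps}$. Then
\[
\sum_{w=0}^n\left|\frac{A_w}{|C|}-\kappa(w)\,2^{-n}\binom nw\right|\ll n^{-\eps/4},
\]
where the period of $\kappa$ is a power of $2$ of size $O(n/d^\perp)$. Even and doubly even codes show that $\kappa$ cannot be omitted.
\end{example}

\begin{example}
Let $n=2^m$ and $n^{1/2+\eps}\le h<n$. Applying the trace to each coordinate of the Reed-Solomon code of polynomials of degree at most $h$ over $\F_{2^m}$ gives the dual of an extended BCH code. Its dual distance exceeds $h$, so Theorem \ref{main} describes its weights, or equivalently the point counts of the curves $y^2+y=f(x)$ with $\deg f\le h$. The Weil bound is vacuous in this range.
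\end{example}

For moduli prime to $p$ we get an exponentially small error. The following is a quantitative counterpart to Ward's theorem.

\begin{thm}\label{ward}
Let $C\subseteq\F_q^n$ be a linear code with $d^\perp\ge2$, let $m$ be prime to $p$, and put $\mu=\log2/\log(p/(p-1))$. For every $b\in(\Z/m\Z)^r$, the proportion of codewords with $w(u)\equiv b\bmod m$ differs from $m^{-r}$ by at most
\[
3\exp\left(-c\,\frac{d^\perp (d^\perp/n)^{\mu}}{m^2(\log 2n)^{p-2}}\right),
\]
where $c>0$ depends only on $q$. For $p=2$ this is $3\exp\big(-c\,(d^\perp)^2/(m^2n)\big)$.
\end{thm}

Theorem \ref{main} does not apply to $C_{1,h}$ itself, whose alphabet grows with its length. For the quadratic residue weight enumerator we can, however, use multiplication of forms in place of addition of codewords. We prescribe the degrees of the irreducible factors of $f$, which amounts to prescribing the action of Frobenius on the Weierstrass points. In this setting there is no periodic factor.

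\begin{thm}\label{hyp}
Let $q$ be odd. Let $m_0>m_1>\dots>m_l\ge6$ be integers with $2^l\ge q+1$ and $m_j\ge(3/4)^jm_0$ for all $j$. Let $f_0$ be a binary form which is non-zero at exactly $n\ge1$ points of $\Proj^1(\F_q)$, with $\deg f_0+\sum m_j$ even. Choose irreducible forms $P_j$ of degree $m_j$ independently and uniformly at random. Then for $|t|\le n$ with $t\equiv n\bmod 2$ we have
\[
\Prob\big(S(f_0P_0\cdots P_l)=t\big)=2^{-n}\binom{n}{(n+t)/2}+O\big(e^{-c\min(H,\,H^2/n)}\big),
\]
where $H=m_0\log q$. The implied constant and $c>0$ are absolute.
\end{thm}

\begin{cor}\label{values}
There are absolute constants $K,c>0$ with the following property. Let $q$ be odd and $g\ge K\sqrt{q/\log q}$. Then every integer $N$ with
\[
0\le N\le2q+2,\qquad |N-q-1|\le c\,g\log q
\]
is the number of rational points of a hyperelliptic curve of genus $g$ over $\F_q$. Moreover, the coefficient $A_{i,j,k}$ of $C_{1,2g+2}$ is positive for all $i,j,k\ge0$ with $i+j+k=q+1$, $i\le\min(g,q)$ and $|j-k|\le c\,g\log q$.
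\end{cor}

Remarks:
\begin{enumerate}
\item The possible point counts are classical in genus one \cite{Deu} and are known in genus two \cite{HNR}. For higher fixed genus, Katz and Sarnak \cite{KS} give their distribution at the scale $\sqrt q$. Kurlberg and Rudnick \cite{KR} give the probability of each single count when $q$ is fixed and $g\to\infty$, and a central limit theorem when both grow. Theorem \ref{hyp} separates single counts at a genus so small that the Weil bound is still non-trivial.
\item We do not obtain a local limit theorem in fixed genus, and Theorem \ref{hyp} concerns a prescribed factorization type rather than a uniformly random form. Theorem \ref{main} reduces the weight enumerator to the function $\kappa$, but does not evaluate $\kappa$. We do not know whether the exponents $\gamma_p$ can be lowered.
\end{enumerate}

The proof of Theorem \ref{main} has the shape of the circle method. We use linearity through Gowers norms, and we use the dual distance to compute these norms. In Section \ref{gowers} we show that only frequencies near rationals with denominator $Q$ matter. In Section \ref{local} we show that the residue of the weight modulo $Q$ is independent of its size. Section \ref{curves} treats hyperelliptic curves.

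Several ingredients come from elsewhere. Viola and Wigderson \cite{VW} computed the Gowers norm of an exponential of the Hamming weight on $\F_2^n$ in order to bound its correlation with polynomials. That the weight modulo a power of $p$ behaves like a polynomial underlies Ward's theory of divisible codes, and such functions are among the nonclassical polynomials of \cite{TZ}; see also \cite{BL}. Lemma \ref{sparse} is a standard inclusion-exclusion argument, as in \cite{EGLNV}. The complex analysis in Proposition \ref{indep} is modelled on Hardy's uncertainty principle. Applying Cauchy-Schwarz to sums of independent small-bias vectors, as in Section \ref{curves}, is familiar from \cite{Lovett,Viola}, and the behavior of such sums modulo $3$ is studied in \cite{MZ,LV}.

\section{Gowers norms on linear codes}\label{gowers}

We first collect the facts about Gowers norms that we need, and then bound the characteristic function of the weight away from a small set of frequencies.

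Write $e(x)=\exp(2\pi ix)$, and let $\|x\|$ be the distance from $x$ to the nearest integer. For a vector or a function, $|\cdot|$ is the maximum norm. The symbol $\E$ denotes a uniform average. In this section all constants may depend on $q$, and $c$ is a positive constant that may change from line to line.

For $\zeta:\F_q\to\C$ and $u\in\F_q^n$ put
\[
L_\zeta(u)=\sum_{x=1}^n\zeta(u_x).
\]
We identify $\theta\in\R^r$ with the function on $\F_q$ equal to $0$ on $\Omega_0$ and to $\theta_k$ on $\Omega_k$. Then $\theta\cdot w(u)=L_\theta(u)$, and we set
\[
\varphi(\theta)=\E_{u\in C}e(\theta\cdot w(u)).
\]

Let $d=d^\perp-1$, so that $1\le d\le n$, and let $\alpha=1-1/p$. Let $j$ be the least positive integer for which $s=j(p-1)$ satisfies
\begin{equation}\label{defs}
2e^2qn\alpha^s\le d,
\end{equation}
and put
\[
M=2^s,\qquad Q=p^j.
\]
This is the $Q$ of Theorem \ref{main}. We have $Q\le M$, and the minimality of $j$ gives $n\alpha^s\asymp d$.

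\subsection{Gowers norms and the dual distance}

For a finite abelian group $\Gamma$, a function $F:\Gamma\to\C$ and $t\ge1$, the Gowers norm is defined by
\[
\|F\|_{U^t(\Gamma)}^{2^t}=\E_{u,h_1,\dots,h_t\in \Gamma}\prod_{\omega\in\{0,1\}^t}\mathcal J^{|\omega|}F(u+\omega\cdot h).
\]
Here $\mathcal J$ is complex conjugation and $|\omega|$ means $\omega_1+\dots+\omega_t$. The right side is real and non-negative, we have $|\E F|\le\|F\|_{U^t(\Gamma)}$, and for $t\ge2$ this is a norm. See \cite[\S11.1]{TV}.

If $u,h_1,\dots,h_t$ are independent random codewords of $C$, then the $n$ columns
\begin{equation}\label{columns}
(u_x,h_{1,x},\dots,h_{t,x})\in\F_q^{t+1},\qquad 1\le x\le n,
\end{equation}
are uniformly distributed and $d$-wise independent.

\begin{lemma}\label{transfer}
Let $F$ be a polynomial of degree at most $D$ in $L_\zeta$. If $2^tD\le d$, then $\|F\|_{U^t(C)}=\|F\|_{U^t(\F_q^n)}$.
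\end{lemma}

\begin{proof}
The product over $\omega$ expands into terms that each involve at most $2^tD$ of the columns \eqref{columns}.
\end{proof}

For a function $\theta$ on $\F_q$ and $h\in\F_q^t$, write
\[
\partial_h\theta(a)=\sum_{\omega\in\{0,1\}^t}(-1)^{|\omega|}\theta(a+\omega\cdot h).
\]

\begin{lemma}\label{phase}
Let $s_1=s+v(p-1)$ and $\theta_0\in Q^{-1}\Z^r$. Then $\|e(L_{\theta_0})F\|_{U^{s_1}(C)}=\|F\|_{U^{s_1}(C)}$ for every function $F$ on $C$.
\end{lemma}

\begin{proof}
It suffices to show that $\partial_h\theta_0$ is integer valued for every $h\in\F_q^{s_1}$. The operator $\partial_h$ lies in $I^{s_1}$, where $I$ is the augmentation ideal of the integral group ring of $(\F_q,+)$. This ideal is generated by $\tau_1-1,\dots,\tau_v-1$, where the $\tau_k$ are the translations by a basis of $\F_q$ over $\F_p$.

The polynomial $(X-1)^p-(X^p-1)$ is divisible by $p(X-1)$, so $(\tau_k-1)^p$ is a multiple of $p(\tau_k-1)$. A monomial in the $\tau_k-1$ of degree greater than $v(p-1)$ has an exponent at least $p$. It is therefore a multiple of $p$ times a monomial whose degree is smaller by $p-1$. Starting from degree $s_1=(j+v)(p-1)$ we can do this $j$ times, so every element of $I^{s_1}$ is divisible by $Q$.
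\end{proof}

\begin{lemma}\label{sparse}
Let $Z_1,\dots,Z_n$ be $d$-wise independent complex random variables with $|Z_x|\le1$ and $\Prob(Z_x\ne1)\le d/(2e^2n)$. Then
\[
\Big|\E\prod_xZ_x-\prod_x\E Z_x\Big|\le2e^{-d}.
\]
\end{lemma}

\begin{proof}
Put $y_x=Z_x-1$. Grouping the subsets of size at least $d$ according to their first $d$ elements gives
\[
\prod_xZ_x=\sum_{|T|<d}\ \prod_{x\in T}y_x+\sum_{x_1<\dots<x_d}y_{x_1}\cdots y_{x_d}\prod_{x>x_d}Z_x.
\]
The first sum has the same mean as it would for independent variables. The second has mean absolute value at most $\binom nd(d/(e^2n))^d\le e^{-d}$, both for the given variables and for independent ones.
\end{proof}

\subsection{Frequencies far from $Q^{-1}\Z^r$}

After $s$ differences, only a proportion $O(\alpha^s)$ of the coordinates still contribute to the weight. We chose $s$ so that this leaves fewer coordinates than the dual distance.

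\begin{prop}\label{minor}
Let $\theta\in\R^r$ and $\eta=\max_k\|Q\theta_k\|$. Then
\[
|\varphi(\theta)|\le3\exp\left(-\frac{c\,\eta^2d}{Ms^{p-2}}\right).
\]
\end{prop}

\begin{proof}
We have $|\varphi(\theta)|^M\le\|e(L_\theta)\|^M_{U^s(C)}=\E\prod_xZ_x$, where $Z_x$ is the value of $e(\partial_h\theta(a))$ at the $x$th column $(a,h)$ of \eqref{columns}. The operator $\partial_h$ multiplies an additive character $\psi$ of $\F_q$ by $\prod_{k=1}^s(1-\psi(h_k))$. This product vanishes if $\psi$ is trivial, and otherwise it is non-zero with probability $\alpha^s$. Hence $\Prob(Z_x\neq1)\le q\alpha^s$, and \eqref{defs} and Lemma \ref{sparse} give
\begin{equation}\label{phiM}
|\varphi(\theta)|^M\le z^n+2e^{-d},\qquad z=\E_{a,h}\cos\big(2\pi\partial_h\theta(a)\big).
\end{equation}
Here $0\le z\le1$, since $z=\|e(\theta)\|_{U^s(\F_q)}^M$.

It remains to bound $1-z$ from below. Let $\ell$ run over representatives of the non-zero $\F_p$-linear maps $\F_q\to\F_p$ up to scalars. Write $\theta=\E\theta+\sum_\ell\theta^{(\ell)}$, where the real function $\theta^{(\ell)}$ is a combination of the characters $a\mapsto e(t\ell(a)/p)$ with $t\in\F_p^*$. Since $\theta(0)=0$, there are $\ell$ and $a_0$ with
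\[
\|Q\theta^{(\ell)}(a_0)\|\ge\eta/(2q).
\]

Consider the event that each element of $\F_p^*$ occurs exactly $j$ times among $\ell(h_1),\dots,\ell(h_s)$, and that every other representative $\ell'$ vanishes at some $h_k$. Because $\prod_{t\in\F_p^*}(1-e(t/p))=p$, on this event we have $\partial_h\theta=Q\theta^{(\ell)}$.

The $\ell(h_k)$ are all non-zero with probability $\alpha^s$. Given this, there are at most $(s+1)^{p-2}$ possibilities for the multiplicities of the values, and equal multiplicities are the most likely. Given the values $\ell(h_k)$, the values $\ell'(h_k)$ are independent and uniform for each $\ell'\ne\ell$. So the second condition fails with conditional probability at most $q\alpha^s\le1/2$. The event therefore has probability $\gg\alpha^ss^{2-p}$, and independently $a=a_0$ with probability $1/q$. Using $1-\cos2\pi x\ge8\|x\|^2$, we obtain
\[
n(1-z)\gg\eta^2n\alpha^ss^{2-p}\gg\eta^2d\,s^{2-p}.
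\]
Now take $M$th roots in \eqref{phiM}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{ward}}]
By orthogonality, the difference in question is at most the maximum of $|\varphi(\theta)|$ over $\theta\in m^{-1}\Z^r\setminus\Z^r$. Since $Q$ is prime to $m$, each such $\theta$ has $\eta\ge1/m$. Apply Proposition \ref{minor}, noting that $M=(\alpha^{-s})^\mu\ll(n/d)^\mu$ and $s\ll\log2n$.
\end{proof}

\section{Truncated exponentials and the proof of Theorem \ref{main}}\label{local}

We keep the notation of Section \ref{gowers}, and now assume that $d^\perp\ge n^{\gamma_p+\eps}$. Constants may depend on $q$ and $\eps$, and we may suppose that $n$ is large. From $\alpha^{-s}\ll n/d$ and $1-\gamma_p\le1/2$ we get
\begin{equation}\label{Lambda}
M^2\le\Lambda_p^s=(\alpha^{-s})^{1/(1-\gamma_p)}\ll n^{1-2\eps}.
\end{equation}
Put
\[
R=\sqrt n/M\gg n^\eps,\qquad M_1=2^{s_1}\asymp M.
\]
Let $D$ be the largest even integer with $M_1D\le d$. Since $\alpha\ge1/2$, \eqref{defs} gives $d\ge n/M$, and so $D\gg R^2$.

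Real exponentials of the weight are not controlled by the dual distance, since a few codewords can dominate their averages. We work instead with the truncation
\[
T_D(X)=\sum_{k=0}^D\frac{X^k}{k!}.
\]
Because $D$ is even, $T_D$ is positive on the real line. For $\zeta:\F_q\to\C$ put $\sigma(\zeta)=\E_a\zeta(a)^2$, with no complex conjugation.

\begin{prop}\label{major}
There is $c_0>0$ with the following property. Let $\zeta:\F_q\to\C$ have mean zero and $|\zeta|\le c_0/M$. Then for every $\theta_0\in Q^{-1}\Z^r$,
\begin{equation}\label{dominate}
\big|\E_C\, e(L_{\theta_0})T_D(L_\zeta)\big|\le\exp\Big(\frac n2\re\sigma(\zeta)+nM_1|\zeta|^3\Big)+e^{-cR^2}.
\end{equation}
If $\zeta$ is purely imaginary, then also
\begin{equation}\label{untruncate}
\E_C\big|e^{L_\zeta}-T_D(L_\zeta)\big|\le2e^{-cR^2}.
\end{equation}
\end{prop}

\begin{proof}
Write $\|\cdot\|_U$ for the norm of $U^{s_1}(\F_q^n)$. First let $\zeta$ be any function of mean zero with $|\zeta|\le1/M_1$. The coordinates are independent on $\F_q^n$, so
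\[
\|e^{L_\zeta}\|_U^{M_1}=(\E e^Y)^n,\qquad Y=\sum_{\omega\in\{0,1\}^{s_1}}\mathcal J^{|\omega|}\zeta(a+\omega\cdot h),
\]
where $(a,h)$ is uniform in $\F_q^{s_1+1}$. The points $a+\omega\cdot h$ are uniform and pairwise independent, and half of the terms are conjugated. Thus
\[
\E Y=0,\qquad \E Y^2=M_1\re\sigma(\zeta),\qquad\E|Y|^2\le M_1|\zeta|^2,\qquad|Y|\le M_1|\zeta|\le1.
\]
Taylor's theorem gives $0\le\E e^Y\le1+\frac12M_1\re\sigma(\zeta)+M_1^2|\zeta|^3$, and hence
\begin{equation}\label{fullnorm}
\|e^{L_\zeta}\|_U\le\exp\Big(\frac n2\re\sigma(\zeta)+nM_1|\zeta|^3\Big).
\end{equation}

Now let $|\zeta|\le c_0/M$, where $2c_0/M\le1/M_1$. For $|z|=2$, \eqref{fullnorm} gives
\[
\|e^{zL_\zeta}\|_U\le e^{6n|\zeta|^2}\le e^{6c_0^2R^2}.
\]
By Cauchy's integral formula and the triangle inequality,
\begin{equation}\label{powers}
\|L_\zeta^k/k!\|_U\le2^{-k}e^{6c_0^2R^2}\qquad(k\ge0).
\end{equation}
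As $D\gg R^2$, we can choose $c_0$ so that $2^{-D}e^{6c_0^2R^2}\le e^{-cR^2}$. Summing \eqref{powers} over $k>D$ then gives $\|e^{L_\zeta}-T_D(L_\zeta)\|_U\le e^{-cR^2}$. By Lemmas \ref{phase} and \ref{transfer},
\[
\big|\E_C\, e(L_{\theta_0})T_D(L_\zeta)\big|\le\|T_D(L_\zeta)\|_{U^{s_1}(C)}=\|T_D(L_\zeta)\|_U,
\]
and \eqref{dominate} follows from \eqref{fullnorm}.

If $L_\zeta=iX$ with $X$ real, then $|e^{iX}-T_D(iX)|\le2X^D/D!$. Since $D\le d$, the mean of $X^D/D!$ over $C$ equals its mean over $\F_q^n$. That mean is at most $\|L_\zeta^D/D!\|_U$, so \eqref{untruncate} follows from \eqref{powers}.
\end{proof}

For $\beta\in\R^r$ let $\zeta_\beta=2\pi i(\beta-\E\beta)$, viewed as a function on $\F_q$. Since $\beta$ vanishes on $\Omega_0$, we have
\begin{equation}\label{zetabeta}
e(\beta\cdot w)=e(n\E\beta)\,e^{L_{\zeta_\beta}},\qquad|\zeta_\beta|\asymp|\beta|,\qquad-\sigma(\zeta_\beta)\asymp|\beta|^2.
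\end{equation}
Let $\mathcal B$ be the box $|\beta|\le n^{-1/2}\log n$. It is contained in the box $|\beta|\le1/(2Q)$.

\begin{lemma}\label{tails}
If $\theta_0\in Q^{-1}\Z^r$, $|\beta|\le1/(2Q)$ and $\beta\notin\mathcal B$, then $\varphi(\theta_0+\beta)\ll e^{-c\log^2n}$.
\end{lemma}

\begin{proof}
Let $c_1$ be a small constant. If $|\beta|\le c_1/M$, apply Proposition \ref{major} to $\zeta_\beta$. The quadratic term in \eqref{dominate} dominates the cubic term, so
\[
|\varphi(\theta_0+\beta)|\le e^{-cn|\beta|^2}+3e^{-cR^2}.
\]
If $|\beta|>c_1/M$, apply Proposition \ref{minor} with $\eta=Q|\beta|$. The number $\alpha p^{2/(p-1)}$ equals $2$ for $p=2,3$ and is at least $1$ for all $p$. Therefore \eqref{Lambda} gives
\[
\frac{\eta^2d}{M}\gg\frac{Q^2n\alpha^s}{M^3}=n\left(\frac{\alpha p^{2/(p-1)}}8\right)^s\ge n\Lambda_p^{-s}\gg n^{2\eps}.
\]
Since $s\ll\log n$, this is more than enough.
\end{proof}

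Next we show that the residue of the weight modulo $Q$ is independent of its size. There are $Q^r$ frequencies $\theta_0$, which may be a power of $n$, so we cannot afford to add up their error terms. The maximum principle reduces this loss to a logarithm.

\begin{prop}\label{indep}
Let $G$ be a function of $w(u)\bmod Q$ with $|G|\le1$, and let $\varphi_0(\beta)=(\E_ae(\beta(a)))^n$ be the characteristic function of $B_n$. For $\beta\in\mathcal B$ we have
\[
\E_C\,G\,e(\beta\cdot w)=\varphi_0(\beta)\,\E_CG+O(R^{-1/3}\log n).
\]
\end{prop}

\begin{proof}
We may assume that $\beta\ne0$. Write $\zeta_\beta=iy\xi$, where $\xi$ is real with $|\xi|=n^{-1/2}$ and $0<y\ll\log n$. Put $\nu=n\sigma(\xi)$, so that $1/q\le\nu\le1$. Let $\rho=R^{1/3}$, and consider the entire function
\[
F(z)=e^{-\nu z^2/2}\,\E_C\,G\,T_D(zL_\xi).
\]

For $|z|\le\rho$ we have $|z\xi|\le\rho/(RM)\le c_0/M$ and $nM_1|z\xi|^3\le M_1/M$. Since $n\sigma(z\xi)=\nu z^2$, \eqref{dominate} gives
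\begin{equation}\label{onephase}
e^{-\nu z^2/2}\,\E_C\,e(L_{\theta_0})T_D(zL_\xi)\ll1\qquad(|z|\le\rho)
\end{equation}
for every $\theta_0\in Q^{-1}\Z^r$. Expanding $G$ in characters of $(\Z/Q\Z)^r$, we get $F(z)\ll Q^r\le n^r$ on the whole disc. For real $z$ we can do better. There $T_D(zL_\xi)>0$, so we may replace $G$ by $1$ and use \eqref{onephase} with $\theta_0=0$. Thus $F(z)\ll1$ on $[-\rho,\rho]$.

The function $\frac2\pi\big|\arg\frac{\rho+z}{\rho-z}\big|$ is bounded and harmonic in each of the two half discs. It equals $0$ on the diameter and $1$ on the arcs, and it is $O(|z|/\rho)$ for $|z|\le\rho/2$. The maximum principle for $\log|F|$ therefore gives
\[
\log|F(z)|\le O\big(1+|z|\rho^{-1}\log n\big)\qquad(|z|\le\rho/2).
\]
So $F$ is bounded on the disc $|z|\le\rho/\log n$, which contains $iy$. By the Schwarz lemma, $F(iy)=F(0)+O(y\rho^{-1}\log n)$. Now $F(0)=\E_CG$ and $ye^{-\nu y^2/2}\ll1$, so \eqref{untruncate} yields
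\[
\E_C\,G\,e^{iyL_\xi}=e^{-\nu y^2/2}\,\E_CG+O(\rho^{-1}\log n).
\]
Taylor's theorem gives $(\E_ae^{iy\xi(a)})^n=e^{-\nu y^2/2}+O(n^{-1/2})$. Multiplying by $e(n\E\beta)$ and using \eqref{zetabeta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
We have $Q\le M\ll n^{1/2-\eps}$ by \eqref{Lambda}. For $b\in(\Z/Q\Z)^r$ put
\[
\Phi_b(\beta)=\E_C\,1_{w\equiv b}\,e(\beta\cdot w),\qquad\Delta_b(\beta)=|\Phi_b(\beta)-\Phi_b(0)\varphi_0(\beta)|.
\]
For each $\beta\in\mathcal B$, a suitable choice of the unimodular numbers $G(b)$ in Proposition \ref{indep} gives
\begin{equation}\label{Deltasum}
\sum_b\Delta_b(\beta)\ll R^{-1/3}\log n.
\end{equation}

Let $w\equiv b\bmod Q$. Then $\kappa(w)=Q^r\Phi_b(0)$, and Fourier inversion gives
\[
\frac{A_w}{|C|}=Q^r\int_{|\beta|\le1/(2Q)}\Phi_b(\beta)e(-\beta\cdot w)\,d\beta,\qquad
B_n(w)=\int_{|\beta|\le1/2}\varphi_0(\beta)e(-\beta\cdot w)\,d\beta.
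\]
The value $\Phi_b(\beta)$ is the average of $e(-\theta_0\cdot b)\varphi(\theta_0+\beta)$ over $\theta_0\in Q^{-1}\Z^r/\Z^r$. By Lemma \ref{tails} and the elementary bound $|\varphi_0(\beta)|\le e^{-cn|\beta|^2}$, both integrands are $O(e^{-c\log^2n})$ outside $\mathcal B$. Hence
\begin{equation}\label{pointwise}
\left|\frac{A_w}{|C|}-\kappa(w)B_n(w)\right|\le Q^r\int_{\mathcal B}\Delta_b(\beta)\,d\beta+O(e^{-c\log^2n}).
\end{equation}

Let $W$ be the set of $w$ with $\big|w_k-n|\Omega_k|/q\big|\le\sqrt n\log n$ for all $k$. Each class $b$ contains $O((\sqrt n\log n/Q)^r)$ elements of $W$. By \eqref{Deltasum}, the sum of \eqref{pointwise} over $W$ is
\[
\ll(\log n)^{2r+1}R^{-1/3}\ll n^{-\eps/4}.
\]

To treat the remaining $w$, let $t=\lfloor\log n\rfloor$. Since $2t\le d$, the $2t$th central moment of $w_k(u)$ is the same on $C$ as on $\F_q^n$, where it is at most $(O(tn))^t$. By Markov's inequality, both $A_w/|C|$ and $B_n(w)$ give the complement of $W$ mass at most $(O(1/\log n))^t$. This is smaller than any power of $n$, while $\kappa\le n^r$. The first assertion follows.

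If $d^\perp\ge\lambda n$, we may take $\eps=(1-\gamma_p)/2$. Then $s$ and $Q$ are bounded in terms of $q$ and $\lambda$, and $R\asymp\sqrt n$. By \eqref{Deltasum}, the right side of \eqref{pointwise} is $O(n^{-r/2-1/6}(\log n)^{r+1})$. This gives the second assertion.
\end{proof}

\section{Point count distributions for hyperelliptic curves over $\F_q$}\label{curves}

In this section all constants are absolute, and we no longer use the parameters of Sections \ref{gowers} and \ref{local}. A random vector $U\in\{\pm1\}^n$ is \emph{$\epsilon$-biased} if $|\E\prod_{x\in T}U_x|\le\epsilon$ for every non-empty set $T$ of coordinates. Products of vectors are taken coordinate by coordinate.

\begin{lemma}\label{weil}
Let $q$ be odd, and let $P$ be a uniformly random irreducible binary form of degree $m\ge6$. The vector of values of $\chi(P)$ at the $q+1$ points $(1,a)$ and $(0,1)$ is $q^{-m/4}$-biased.
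\end{lemma}

\begin{proof}
We can write $P(0,1)=\lambda$ and $P(1,a)=\lambda\,\mathrm N(a-z)$. Here $\lambda$ is uniform in $\F_q^*$, $z$ is an independent uniform element of degree $m$ over $\F_q$, and $\mathrm N$ is the norm from $\F_{q^m}$. If $T$ consists of $(0,1)$ alone, then the mean is zero.

Otherwise let $F(X)=\prod_{(1,a)\in T}(a-X)$, which is squarefree of degree between $1$ and $q$. The product over $T$ is $\chi(\lambda)^{|T|}\chi(\mathrm NF(z))$. Weil's bound \cite[Thm.~5.41]{LN} says that the sum of $\chi(\mathrm NF(z))$ over all $z\in\F_{q^m}$ has absolute value at most $(\deg F-1)q^{m/2}$. At most $2q^{m/2}$ elements lie in proper subfields containing $\F_q$. So the mean has absolute value at most
\[
\frac{(q+1)q^{m/2}}{q^m-2q^{m/2}}\le q^{3/2-m/2}\le q^{-m/4}.\qedhere
\]
\end{proof}

\begin{prop}\label{product}
Let $H>0$ and $2^l\ge n$. Let $U_0,\dots,U_l$ be independent random vectors in $\{\pm1\}^n$, where $U_j$ is $\exp(-(3/4)^jH)$-biased. For every $\sigma\in\{\pm1\}^n$ and every real $\theta$,
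\[
\E\exp\Big(i\theta\sum_{x=1}^n(\sigma U_0\cdots U_l)_x\Big)=\cos^n\theta+O\big(e^{-c\min(H,\,H^2/n)}\big).
\]
\end{prop}

\begin{proof}
We may assume that $H$ and $H^2/n$ are large. Let $\langle\psi\rangle$ be the distance from $\psi$ to $\frac\pi2\Z$, so that $|\cos\psi|+|\sin\psi|\le e^{\langle\psi\rangle}$. For any set $T$ of coordinates, expanding the product of the factors $\cos\psi+i(\sigma U_0)_x\sin\psi$ gives
\begin{equation}\label{expand}
\Big|\E\exp\Big(i\psi\sum_{x\in T}(\sigma U_0)_x\Big)-\cos^{|T|}\psi\Big|\le e^{-H+|T|\langle\psi\rangle}.
\end{equation}
Put $\delta=H/(4n)$. If $\langle\theta\rangle\le\delta$, we condition on $U_1,\dots,U_l$, absorb them into $\sigma$, and apply \eqref{expand}.

Suppose then that $\langle\theta\rangle>\delta$. In this case $|\cos\theta|^n\le e^{-H^2/(32n)}$, so we must show that the expectation is $O(e^{-cH^2/n})$. Let $s\ge1$ be the least integer with $\langle2^s\theta\rangle\le2^s\delta$. Then $2^{s-1}\delta<\langle2^{s-1}\theta\rangle\le\pi/4$. This has two consequences. First,
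\begin{equation}\label{sizes}
2^s<2\pi n/H\le n,
\end{equation}
so $s\le l$. Second, the distance from $2^s\theta$ to $\pi\Z$ is $2\langle2^{s-1}\theta\rangle$, which exceeds $\langle2^s\theta\rangle$. The multiple of $\pi/2$ nearest to $2^s\theta$ is therefore odd, and $|\cos2^s\theta|\le2^{-1/2}$.

Put $n_0=n/2^s$, so that $n_0\ge H/(2\pi)$, and put $\eta_j=\frac1{20}(\frac9{10})^j$. For $0\le j\le s$ define
\[
I_j=\Big[2^jn_0\prod_{j<k\le s}(1-\eta_k),\ 2^jn_0\prod_{j<k\le s}(1+\eta_k)\Big]\subseteq[2^{j-1}n_0,\,2^{j+1}n_0].
\]
Let $b_j$ be the maximum of
\[
\Big|\E\exp\Big(i2^{s-j}\theta\sum_{x\in T}(\sigma U_0\cdots U_j)_x\Big)\Big|
\]
over all sign vectors $\sigma$ and all sets $T$ with $|T|\in I_j$, or $0$ if there is no such set. We claim that for a small absolute constant $c_2>0$,
\begin{equation}\label{claim}
b_j\le2\exp(-c_22^{-j}H)\qquad(0\le j\le s).
\end{equation}
Since $I_s=\{n\}$, the proposition follows from \eqref{claim} and \eqref{sizes} by conditioning on $U_{s+1},\dots,U_l$.

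For $j=0$, \eqref{expand} gives $b_0\le2^{-n_0/4}+e^{-H/2}$, which implies \eqref{claim}. Let $j\ge1$ and $|T|\in I_j$. Let $U_j'$ be an independent copy of $U_j$, and let $T'$ be the set of $x\in T$ at which $U_j$ and $U_j'$ differ. Cauchy-Schwarz in the variables $U_0,\dots,U_{j-1}$ gives
\begin{multline*}
\Big|\E\exp\Big(i2^{s-j}\theta\sum_{x\in T}(\sigma U_0\cdots U_j)_x\Big)\Big|^2\\
\le\E_{U_j,U_j'}\ \E_{U_0,\dots,U_{j-1}}\exp\Big(i2^{s-j+1}\theta\sum_{x\in T'}(\sigma U_j\cdot U_0\cdots U_{j-1})_x\Big).
\end{multline*}
Here $|T'|=(|T|-V)/2$, where $V=\sum_{x\in T}(U_jU_j')_x$. If $|V|\le\eta_j|T|$, then $|T'|\in I_{j-1}$. So the right side is at most $b_{j-1}+\Prob(|V|>\eta_j|T|)$.

The vector $U_jU_j'$ is again $\exp(-(3/4)^jH)$-biased. In the expansion of $V^{2t}$, at most $(2t|T|)^t$ terms contain every index an even number of times. Markov's inequality gives
\[
\Prob(|V|>\eta_j|T|)\le\left(\frac{2t}{\eta_j^2|T|}\right)^t+\eta_j^{-2t}\exp(-(3/4)^jH).
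\]
Take $t=\lfloor c_32^{-j}H\rfloor$, where $c_3$ is a small absolute constant. By \eqref{sizes} we have $2^{-j}H\ge H^2/(2\pi n)$, which we may assume is large in terms of $c_3$. Thus $t\asymp c_32^{-j}H$. Since $\eta_j^2|T|\gg H$, the first term is at most $e^{-t}$. Since $t\log(1/\eta_j)\ll c_3j2^{-j}H$, the second is at most $\exp(-\frac12(3/4)^jH)$. Hence
\[
b_j^2\le b_{j-1}+2\exp(-c_42^{-j}H)
\]
for an absolute constant $c_4>0$. If $2c_2\le c_4$, then \eqref{claim} follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{hyp}}]
Restrict to the $n$ points at which $f_0$ is non-zero, and take $\sigma=\chi(f_0)$ and $U_j=\chi(P_j)$. By Lemma \ref{weil}, Proposition \ref{product} applies with $H/4$ in place of $H$. Multiply its conclusion by $e^{-it\theta}/(2\pi)$ and integrate over $[-\pi,\pi]$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{values}}]
Put $l=\lceil\log_2(q+1)\rceil$, $m=\lfloor g/20\rfloor$, and
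\[
m_a=\lceil(3/4)^am\rceil+6+l-a\qquad(0\le a\le l).
\]
These integers are strictly decreasing and at least $6$. The inequality $(3/4)^a(6+l)\le6+l-a$ holds at $a=0$ and $a=l$, and hence between them by convexity. So $m_a\ge(3/4)^am_0$. If $K$ is large, then
\[
\sum_am_a\le4m+(l+1)(l+7)\le g/4.
\]

Let $i,j,k$ be as in the statement. Take $f_0$ to be a product of $i$ linear forms with distinct roots and one irreducible form of degree $2g+2-i-\sum m_a$. This degree exceeds $m_0$. Thus every product $f_0P_0\cdots P_l$ is squarefree of degree $2g+2$ and has exactly $i$ rational roots.

Apply Theorem \ref{hyp} with $n=q+1-i$ and $t=j-k$. Here $H=m_0\log q\ge(g\log q)/20$. Put $H'=\min(H,H^2/n)$. The entropy bound for binomial coefficients shows that the main term is at least $(n+1)^{-1}e^{-t^2/n}$. If $|t|\le c'H$ with $c'\le1$, then $t^2/n\le c'H'$, because $|t|\le n$. By taking $K$ large we can make $H'$ exceed any given multiple of $\log(q+2)$. For small $c'$ the main term then exceeds the error term, so some squarefree form has $i$ zeros, $j$ non-zero square values and $k$ non-square values.

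The assertion about $N$ is the case $t=N-q-1$, with $i\in\{0,1\}$ congruent to $N$ modulo $2$.
\end{proof}

\end{document}
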